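# Expected signature matching for rough differential equations on arbitrary time intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an expected signature matching estimator that is consistent and asymptotically normal on every time interval, for drivers of any roughness whose expected signature has infinite radius of convergence. A weighted version attains the Cramér–Rao bound. If the number of unit-size pieces of the driver has a Weibull tail of shape β > 1 and the vector field is bounded near the solution, words of length $\exp(C(\log N)^{1/\beta})$ suffice for $N$ observations. This is optimal up to the value of $C$. We also show that the original estimator, based on Picard iteration, can diverge on every interval.

## 1. Introduction

When a likelihood is out of reach, parameters can often be estimated by matching moments [8]. For differential equations driven by rough paths, the natural moments are expected iterated integrals. Papavasiliou and Ladroue [16] proposed matching them after replacing the solution by its $r$th Picard iterate, which is linear in the signature of the driver. Their Theorem 3.6 asserts consistency and asymptotic normality of this *expected signature matching estimator* (ESME). It concerns polynomial vector fields, $r\propto\log N$ and sufficiently small times, and it assumes unique solvability of the matching equations and uniform nondegeneracy of their Jacobians.

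The closest later work is by Semnani, Guan, Robeva and Lee [17], who also allow path-dependent coefficients. They restrict both the theoretical and the empirical averages to an event on which the driving noise is small. Assuming an invertible Jacobian at the true parameter, they prove that the matching equations eventually have a root near it. Forming these averages requires knowing for which samples the noise was small. Limit theorems for the empirical expected signature itself are given in [14].

There has also been progress on approximation by linear functionals of the signature. Density in $L^p$ is proved in [4, 5], with functionals that depend on the law of the driver. Rates are obtained in [9] for integral functionals of a diffusion, and in [1] for Brownian signature series whose coefficients satisfy a growth condition. The Taylor series of a nonlinear equation need not converge at all.

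We keep the statistical setting of [16]: *we observe $N$ independent copies of the signature at time $T$ of the solution of*
$$dY_t=f(Y_t;\theta)\cdot dX_t,\qquad Y_0=y_0,\tag{1.1}$$
*and we know the expected signature of $X$.* We prove the following.

(a) There is an explicit replacement for the Picard iterates that gives a consistent and asymptotically normal ESME for every $T$. The noise need not be small, and nondegeneracy is required only at the true parameter (Theorem 3.5).

(b) In an identifiable regular model, a weighted ESME is asymptotically efficient. It needs neither a moment condition on $Y$ nor a known identifying set of words (Theorem 4.1).

(c) Under a Weibull tail condition on the driver, and with the vector field bounded near the solution, words of length $\exp(C(\log N)^{1/\beta})=N^{o(1)}$ suffice. No estimator can work with essentially shorter ones (Theorems 3.5 and 4.3). For a nonlinear equation, $\log N$ Picard steps use words whose length is a power of $N$.

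(d) The Picard iterates have to be replaced: Theorem 3.6 of [16] is false as stated, however small $T$ is (Proposition 5.1).

The main step is to approximate the solution by a signature series that is bounded on the whole space of rough paths, so that it can be integrated. We use the unitary linearization of Koopman and von Neumann [12], whose finite-dimensional truncations are studied for ordinary differential equations in [10, 11]. The use of unitary developments as bounded functions of the signature is due to Chevyrev and Lyons [6], and it also underlies [5]. What we add is an explicit development for a given nonlinear rough equation, with an error bound.

Section 2 gives the background and the assumptions. Section 3 constructs the estimator and proves its properties. Section 4 treats efficiency and the optimal word length, and Section 5 contains examples.

## 2. Setting

### 2.1. Facts from rough path theory

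Fix $T>0$ and $p\ge1$, and put $\kappa=\lfloor p\rfloor$. For a geometric $p$-rough path $x\in G\Omega_p(\mathbb R^n)$, let $x^w_{s,t}$ be the iterated integral indexed by the word $w$. Let $\omega(s,t)$ be the $p$th power of the homogeneous (Carnot–Carathéodory) $p$-variation of $x$ on $[s,t]$. This function is continuous and superadditive.

Following [3], let $\nu(x)$ be the least number of intervals with $\omega\le1$ that partition $[0,T]$. Then $\omega(0,T)\le\nu^p$. For a path of bounded variation, $\nu$ is at most its length rounded up. For operators $A_1,\dots,A_n$ and $w=(i_1,\dots,i_j)$, write $A_w=A_{i_j}\cdots A_{i_1}$.

We use three standard facts.

**(R1)** [15, Theorem 3.7] We have $|x^w_{s,t}|\le (C\omega(s,t)^{1/p})^{|w|}/(|w|/p)!$. Consequently, for matrices $A_i$, the equation $du=\sum_iA_iu\,dx^i$ has propagator $U_{s,t}=\sum_wx^w_{s,t}A_w$. It is unitary if the $A_i$ are skew-Hermitian.

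**(R2)** [7, Chapters 10 and 11] Vector fields $v_i$ with $C_b^{\kappa+2}$ norm at most $\Gamma$ generate a flow of diffeomorphisms $\Phi_{s,t}$, which depends continuously on $x$ and $v$. If $\Gamma^p\omega(s,t)\le1$, then $|\Phi_{s,t}(z)-z|\le C\Gamma\omega(s,t)^{1/p}$. In that case the signature of the solution over $[s,t]$, up to any fixed level, is also bounded by $C$ and is $C$-Lipschitz in $z$.

**(R3)** In the same setting, for $h\in C_b^{\kappa+1}$,
$$\Big|h(\Phi_{s,t}z)-\sum_{j\le\kappa}\sum_{i_1,\dots,i_j}x^{(i_1,\dots,i_j)}_{s,t}\,v_{i_1}\cdots v_{i_j}h(z)\Big|\le C\|h\|_{C_b^{\kappa+1}}\big(\Gamma\omega(s,t)^{1/p}\big)^{\kappa+1}.$$
This is the Euler estimate [7, Corollary 10.15], applied after adjoining $h/\|h\|_{C_b^{\kappa+1}}$ as a coordinate.

Equations are solved backwards in time by reversing $x$, and unbounded vector fields are handled locally by cutoffs. The chain rule, Liouville's formula and holomorphic dependence on initial data extend from smooth to geometric drivers by approximation.

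### 2.2. The problem

Let $X$ be a random element of $G\Omega_p(\mathbb R^n)$. Let $Y$ solve (1.1) in $\mathbb R^m$, with $\theta$ in a compact set $\Theta\subset\mathbb R^d$. The true parameter is $\theta_0$.

**Assumption 1.** For every $\lambda>0$, $\sum_w\lambda^{|w|}|\mathbb E X^w_{0,T}|<\infty$.

This is the infinite radius of convergence condition of [6]. It holds for Brownian motion and for fractional Brownian motion with $H>1/4$ (Section 5.2).

**Assumption 2.** The function $f$ extends continuously to $\{y\in\mathbb C^m:|\operatorname{Im}y|<3\}\times\Theta$. The extension is holomorphic in $y$ and satisfies $|f(y;\theta)|\le C(1+|y|)^q$. For each $\theta$, the solution exists on $[0,T]$ almost surely.

Polynomials with coefficients continuous in $\theta$ meet the regularity requirement. Other strip widths reduce to this one by rescaling $y$, and Remark 3.6 removes analyticity.

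Fix a level $k$. Collect the iterated integrals of $Y$ in
$$Z_t=(\mathbf Y^\tau_{0,t})_{1\le|\tau|\le k}\in\mathbb R^{\bar m},\qquad \bar m=m+\dots+m^k .$$
Then $Z_0=0$ and $dZ=\sum_ig_i(Z)\,dX^i$, where
$$g_i^{(\tau,j)}(z)=z^\tau f_{j,i}(y_0+z^{\mathbf 1};\theta).$$
Here $z^\varnothing=1$, and $z^{\mathbf 1}$ is the first level of $z$. We write $\Phi_{s,t}$ for the flow of this equation in $\mathbb C^{\bar m}$.

A *test function* $\phi$ is a finite real linear combination of the coordinates $z^\tau$ and of functions $\cos(\xi\cdot z)$ and $\sin(\xi\cdot z)$ with $\xi$ real. It is entire, and $|\phi(z+h)-\phi(z)|\le C_\phi$ for real $z$ and complex $|h|\le1$. The coordinates are the test functions used in [16].

**Definition 2.1.** A path $x$ is *$L$-stable for $\theta$* if the following hold:

1. $\omega(0,T)\le L$ and $\sup_t|Z_t|\le L$.
2. Every complex solution that is within $1/L$ of $Z$ at some time exists on $[0,T]$ and is within $1$ of $Z$ at all times.

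**Lemma 2.2.** *Suppose that $\Gamma\ge1$ bounds $|f(\cdot;\theta)|$ at all complex points within distance $2$ of the range of $Y$. Then $x$ is $L$-stable for every $L\ge\exp(C\Gamma^p\nu(x))$.*

*Proof.* By Cauchy's estimates, the first $\kappa+2$ derivatives of $f$ are bounded by $C\Gamma$ within distance $3/2$ of the range of $Y$. Divide $[0,T]$ into $\ell\le C\Gamma^p\nu$ intervals on which $\Gamma^p\omega$ is below a small constant.

Take $s,t$ in one such interval, in either order, and $|y-Y_s|\le1$. By (R2), the solution started from $y$ at time $s$ moves by at most $1/4$. Its truncated signature $\mathbf Y_{s,t}(y)$ is bounded and Lipschitz in $y$. Chen's identity gives
$$\Phi_{s,t}(z)=z\otimes\mathbf Y_{s,t}(y_0+z^{\mathbf 1}).$$
Iterating, we get $\sup_t|Z_t|\le e^{C\ell}$. A perturbation of size $\eta$ at any time changes the first level by at most $e^{C\ell}\eta$. Inserting both bounds in the same identity shows that all levels change by at most $e^{C'\ell}\eta$, as long as this is at most $1$. Finally, $\omega(0,T)\le\nu^p$. ∎

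A *stability bound* is a function $\varpi(L)\downarrow0$, with $\varpi(L)\ge e^{-L}$, such that for every $\theta$ the driver is $L$-stable on an event of probability at least $1-\varpi(L)$.

A stability bound always exists. Indeed, $\theta\mapsto\sup_t|Y_t|$ is continuous in probability, so these variables form a tight family. We can then apply Lemma 2.2 with $\Gamma=C(1+\sup_t|Y_t|)^q$. The bound depends on the model but not on $\theta_0$, and we use it to tune the estimator.

## 3. Method

### 3.1. Approximating the theoretical expected signature

Fix $\theta$, a test function $\phi$, a number $R>0$ and a large integer $L$. Put $\Lambda=L^b$, where the integer $b\ge8$ will be chosen below. In this subsection, $C$ denotes constants independent of $x,\theta,T,R,L$ and $b$. The integer $L$ is taken large in terms of $b$.

Identify $\mathbb C^{\bar m}$ with $\mathbb R^{2\bar m}$. Let $v_i$ be the real vector field corresponding to $g_i$, extended by zero outside $\{|\operatorname{Im}z|<3\}$. We work in $L^2(Q)$, where $Q=[-3L,3L]^{2\bar m}$. Let $\Pi$ be the orthogonal projection onto the Fourier modes of $Q$ whose index has sup norm at most $\Lambda$.

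The square root of a density transported by the flow evolves under the operators
$$B_i=-v_i\cdot\nabla-\tfrac12\operatorname{div}v_i .$$
We truncate them by defining $A_i$ on the range of $\Pi$ through
$$\langle e,A_iu\rangle=\tfrac12\langle v_i\cdot\nabla e,u\rangle-\tfrac12\langle e,v_i\cdot\nabla u\rangle .\tag{3.1}$$
These matrices are skew-Hermitian, and $\|A_i\|\le L^C\Lambda$.

As initial state we take the radial function
$$\psi_0(z)=c_L(1-L^6|z|^2)_+^L,\qquad\|\psi_0\|=1.$$
Integrating over $|z|\le L^{-3}(2L)^{-1/2}$ shows that $c_L\le L^C$. Let $u$ solve
$$du=\sum_iA_iu\,dx^i,\qquad u_0=\Pi\psi_0 .$$
Let $\phi_R$ be $\operatorname{Re}\phi$ clipped to $[-R,R]$, and set
$$F(x)=\langle u_T,\phi_Ru_T\rangle .$$
Write $O=\Pi\phi_R\Pi$. Applying (R1) to the linear equation satisfied by $uu^*$ gives
$$F(x)=\sum_w\alpha_w(\theta)\,x^w_{0,T},\qquad \alpha_{(i_1,\dots,i_j)}=\big\langle u_0,[\cdots[[O,A_{i_j}],A_{i_{j-1}}]\cdots,A_{i_1}]\,u_0\big\rangle.\tag{3.2}$$
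The coefficients are real and continuous in $\theta$. Since $A_i$ is linear in $f$, they are polynomials in $\theta$ whenever $f$ is.

To show that $F(x)$ is close to $\phi(Z_T)$, we compare $u$ with the exact evolution. For an $L$-stable $x$, let $\psi_t\ge0$ be the function whose square is the density of the image of $\psi_0^2\,dz$ under $\Phi_{0,t}$.

**Lemma 3.1.** *If $x$ is $L$-stable, then $\psi_t$ is of class $C^{L-1}$ and is supported within $L^{-2}$ of $Z_t$. For $|w|\le\kappa$,*
$$\|(1-\Pi)B_w\psi_t\|_{H^1}\le L^{CL}\Lambda^{-L/2}.\tag{3.3}$$
*If $\omega(s,t)\le L^{-L}$, then also*
$$\Big\|\psi_t-\sum_{|w|\le\kappa}x^w_{s,t}B_w\psi_s\Big\|\le L^{CL}\omega(s,t)^{(\kappa+1)/p}.\tag{3.4}$$

*Proof.* The Schwarz lemma gives $|\Phi_{0,t}(z)-Z_t|\le L|z|$ for $|z|<1/L$. This proves the claim about the support.

On the ball of radius $1/L$ around $Z_t$, the inverse flow $\Psi=\Phi_{t,0}$ is holomorphic and bounded by $1$. Its complex Jacobian determinant does not vanish, so it has a holomorphic square root $\mathcal J$. On that ball, $\psi_t=(\psi_0\circ\Psi)|\mathcal J|^2$, and hence $\psi_t\in C^{L-1}$.

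Write $\Psi^*(z)=\overline{\Psi(\bar z)}$, and define $\mathcal J^*$ likewise. Where $\psi_t$ is positive, it equals $H(z,\bar z)$, with
$$H(z,z')=c_L\big(1-L^6\,\Psi(z)\cdot\Psi^*(z')\big)^L\mathcal J(z)\mathcal J^*(z').$$
This function is holomorphic, and it is bounded by $L^{CL}$ when both arguments are within $3/(4L)$ of $Z_t$. Cauchy's estimates therefore bound all derivatives of $\psi_t$ of order less than $L$ by $L^{CL}$. They give the same bound for the derivatives of $v_i$ of order at most $L$ on the support of $\psi_t$.

By the Leibniz rule, the derivatives of $B_w\psi_t$ of order at most $\lceil L/2\rceil+1$ are then bounded by $L^{CL}$. This function is supported in the interior of $Q$. Parseval's identity now gives (3.3).

For (3.4), note that both terms vanish outside the ball of radius $1/2$ around $Z_s$. For $z$ in this ball, solve the equation with vector fields $\tilde v_i=(v_i,\frac12\operatorname{div}v_i)$ backwards from $(z,0)$ at time $t$, and let $(z',a)$ be the value at time $s$. By (R2), this solution stays within distance $1$ of $(Z_s,0)$. We may therefore use cutoffs, after which the vector fields have norm at most $L^C$.

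Liouville's formula gives $\psi_t(z)=e^a\psi_s(z')$. Apply (R3) to $h(z,a)=e^a\psi_s(z)$. We have $\tilde v_i(e^a\chi)=-e^aB_i\chi$ for any function $\chi$ of $z$. The iterated integral of the reversed path along $(i_1,\dots,i_j)$ is $(-1)^jx_{s,t}^{(i_j,\dots,i_1)}$. The Euler sum is therefore the sum in (3.4), and integrating the pointwise error proves the bound. ∎

**Lemma 3.2.** *If $b$ is large enough and $x$ is $L$-stable, then $\|u_T-\psi_T\|\le L^{-L}$.*

*Proof.* Let $\chi=B_w\psi_t$ with $|w|<\kappa$. Integration by parts shows that $\langle e,B_i\chi\rangle$ is the right side of (3.1) with $\chi$ in place of $u$. Hence
$$\|\Pi B_i\chi-A_i\Pi\chi\|\le L^C\Lambda\|(1-\Pi)\chi\|_{H^1}.$$
Now use (3.3) and induction on $|w|$. Since $\Lambda^{\kappa}\le L^L$ for large $L$, we obtain
$$\|\Pi B_w\psi_t-A_w\Pi\psi_t\|\le L^{CL}\Lambda^{-L/2},\qquad|w|\le\kappa.\tag{3.5}$$

Put $\ell=\lceil\Lambda^{L/4}\rceil$ and $\zeta=(\kappa+1)/p-1>0$. Partition $[0,T]$ into $\ell$ intervals on which $\omega\le L/\ell\le L^{-L}$. On each such interval $[s,t]$, (R1) gives
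$$\Big\|U_{s,t}-\sum_{|w|\le\kappa}x^w_{s,t}A_w\Big\|\le L^{CL}\ell^{-1-\zeta}.$$
Together with (3.4) and (3.5), this yields
$$\|\Pi\psi_t-U_{s,t}\Pi\psi_s\|\le L^{CL}\big(\Lambda^{-L/2}+\ell^{-1-\zeta}\big).$$
The propagators are unitary, so these errors add without amplification. Summing them, and using (3.3) once more at time $T$, we get
$$\|u_T-\psi_T\|\le L^{CL}\big(\Lambda^{-L/4}+\Lambda^{-\zeta L/4}\big).$$
Since $C$ does not depend on $b$, the right side is at most $L^{-L}$ for large $b$. ∎

**Theorem 3.3.** *There are $b$ and $L_0$, independent of $\theta$ and $T$, such that the series (3.2) has the following properties for all $L\ge L_0$.*

(i) *We have $|\alpha_w|\le RL^{2b|w|}$, and $|F(x)|\le R$ for every $x\in G\Omega_p(\mathbb R^n)$.*

(ii) *If $x$ is $L$-stable and $|\phi(Z_T)|\le R-C_\phi$, then $|F(x)-\phi(Z_T)|\le Re^{-L}$.*

*Proof.* Part (i) follows from $\|O\|\le R$, from $\|u_T\|=\|u_0\|\le1$, and from $2\|A_i\|\le L^{2b}$ for large $b$.

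For (ii), Lemma 3.2 shows that $F(x)$ is within $2RL^{-L}$ of $\int\phi_R\psi_T^2$. The clipping is inactive on the support of $\psi_T$. Hence
$$\int\phi_R\psi_T^2\,dz=\operatorname{Re}\int\phi(\Phi_{0,T}(z))\,\psi_0(z)^2\,dz=\phi(Z_T).$$
The last step is the mean value property: $\phi\circ\Phi_{0,T}$ is holomorphic, and $\psi_0^2$ is a radial probability density. ∎

### 3.2. The estimator

Let $\phi=(\phi_1,\dots,\phi_J)$ be test functions such that
$$\sup_{\theta\in\Theta}\mathbb E_\theta|\phi(Z_T)|^2<\infty.\tag{3.6}$$
This condition is automatic for trigonometric test functions. Define
$$E(\theta)=\mathbb E_\theta\,\phi(Z_T),\qquad M_N=\frac1N\sum_{l=1}^N\phi(Z^{(l)}_T),$$
where the $Z_T^{(l)}$ are the observations.

Given a stability bound $\varpi$, take $R=\varpi(L)^{-1/2}$. Using Assumption 1, choose $r=r(L)$ so that
$$\sum_{|w|>r}L^{2b|w|}\,|\mathbb EX^w_{0,T}|\le e^{-L}.\tag{3.7}$$
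With the coefficients (3.2) for each component of $\phi$, put
$$E_L(\theta)=\sum_{|w|\le r}\alpha_w(\theta)\,\mathbb EX^w_{0,T}.$$
For a sequence $L_N$, the ESME $\hat\theta_N$ is any measurable minimizer of $|M_N-E_{L_N}(\theta)|$ over $\Theta$.

**Lemma 3.4.** *For large $L$, $\sup_\theta|E_L(\theta)-E(\theta)|\le C\varpi(L)^{1/2}$. In particular, $E$ is continuous.*

*Proof.* The shuffle identity gives, as in [6],
$$\mathbb E|X^w_{0,T}|^2\le4^{|w|}\max_{|\sigma|=2|w|}|\mathbb EX^\sigma_{0,T}|.$$
By Assumption 1, the series (3.2) can therefore be integrated term by term. By (3.7), $|E_L(\theta)-\mathbb EF(X)|\le Re^{-L}$ in each component.

By (3.6) and Chebyshev's inequality, the hypotheses of Theorem 3.3(ii) hold outside an event of probability at most $C\varpi(L)$. On that event we use $|F|\le R$ and the Cauchy–Schwarz inequality. This gives
$$\mathbb E|F(X)-\phi_j(Z_T)|\le Re^{-L}+CR\varpi(L)+C\varpi(L)^{1/2}.$$
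Each term is $O(\varpi(L)^{1/2})$. ∎

### 3.3. Properties of the estimator

**Theorem 3.5.** *Let $T>0$ and $p\ge1$ be arbitrary. Suppose that Assumptions 1 and 2 and condition (3.6) hold, and that $E(\theta)\ne E(\theta_0)$ for $\theta\neq\theta_0$.*

(i) *If $L_N\to\infty$, then $\hat\theta_N\to\theta_0$ almost surely.*

(ii) *Suppose also that $\theta_0$ is an interior point at which $E$ has a derivative $D$ of rank $d$, and that $N\varpi(L_N)\to0$. Put $D^+=(D^\top D)^{-1}D^\top$ and $\Sigma=\operatorname{cov}_{\theta_0}\phi(Z_T)$. Then*
$$\sqrt N(\hat\theta_N-\theta_0)\xrightarrow{\mathcal L}\mathcal N\big(0,\,D^+\Sigma(D^+)^\top\big).$$

(iii) *Suppose that $\mathbb E\exp(c\,\nu(X)^\beta)<\infty$ for some $c>0$ and $\beta>1$, and that $\Gamma$ in Lemma 2.2 can be taken nonrandom and independent of $\theta$. Then Assumption 1 and (3.6) hold automatically. For every large $r$, the tuning can be chosen so that $E_L$ uses only words of length at most $r$ and*
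$$\sup_\theta|E_L(\theta)-E(\theta)|\le C\exp\big(-c'(\log r)^\beta\big).$$
*In particular, words of length $r_N=\exp(C'(\log N)^{1/\beta})$ suffice in (ii). The constants depend on the driver only through $p$ and the stated moment bound.*

*Proof.* Put $\varepsilon_N=\sup_\theta|E_{L_N}-E|$. The definition of $\hat\theta_N$ gives
$$|E(\hat\theta_N)-E(\theta_0)|\le2|M_N-E(\theta_0)|+2\varepsilon_N.\tag{3.8}$$
Part (i) follows from the strong law of large numbers, Lemma 3.4 and the compactness of $\Theta$.

In (ii) we have $\varepsilon_N=o(N^{-1/2})$. By (3.8), consistency and the injectivity of $D$, the sequence $h_N=\sqrt N(\hat\theta_N-\theta_0)$ is tight. Put $\xi_N=\sqrt N(M_N-E(\theta_0))$. Comparing the criterion at $\hat\theta_N$ with its value at $\theta_0+D^+\xi_N/\sqrt N$ gives
$$|\xi_N-Dh_N|\le|\xi_N-DD^+\xi_N|+o_P(1).$$
Since $DD^+$ is the orthogonal projection onto the range of $D$, Pythagoras' theorem yields $h_N=D^+\xi_N+o_P(1)$. The central limit theorem proves (ii).

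For (iii), Lemma 2.2 gives $|Z_T|\le e^{C\nu}$, and hence (3.6). It also gives the stability bound $\varpi(L)=C\exp(-c''(\log L)^\beta)$.

Let $\lambda\ge1$. By (R1), the sum $\sum_w\lambda^{|w|}|x^w_{s,t}|$ is at most $e^{C\lambda^p}$ when $\omega(s,t)\le1$. By Chen's identity, this sum is submultiplicative under concatenation. Therefore
$$\sum_{|w|>r}\lambda^{|w|}\,\mathbb E|X^w_{0,T}|\le2^{-r}\,\mathbb E\,e^{C(2\lambda)^p\nu}\le2^{-r}\exp\big(C\lambda^{p\beta/(\beta-1)}\big).$$
This proves Assumption 1. Taking $\lambda=L^{2b}$, it also shows that (3.7) holds once $r$ exceeds a fixed power of $L$. Lemma 3.4 now gives the stated bound. ∎

When $J=d$, the covariance in (ii) is $D^{-1}\Sigma(D^{-1})^\top$, as anticipated in [16].

**Remark 3.6.** Analyticity is needed only for the rate. Suppose that $f(\cdot;\theta)$ is locally $\mathrm{Lip}^\gamma$ with $\gamma>p$, continuously in $\theta$, and that solutions do not explode.

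Cutting $f$ off and convolving it with a Gaussian produces a field $\tilde f$ that satisfies Assumption 2. Solutions depend continuously on the vector field [7, Chapter 10]. So for any $\delta>0$ we can arrange that $\mathbb P(|\phi(\tilde Z_T)-\phi(Z_T)|>\delta)\le\delta$ for all $\theta$.

Apply Theorem 3.3 to $\tilde f$, with $R=\delta^{-1/2}$ and $L$ large. The proof of Lemma 3.4 then gives an approximation of $E$ with uniform error $O(\delta^{1/2})$. Parts (i) and (ii) above, and Theorem 4.1 below, use only such approximations. They therefore remain valid with suitable tuning sequences.

**Remark 3.7.** Some determinacy condition on the driver is unavoidable. For $X_t=t\xi$ and $dY=(1-Y^2)\,dX$, we have $Y_T=\tanh(a+T\xi)$ with $a=\operatorname{artanh}y_0$. The expectations of these variables, as $a$ varies, determine the law of $\xi$, whereas the moments of $\xi$ need not.

We do not treat determinate drivers with a finite radius of convergence, or exploding solutions. The matrices $A_i$ are large, and we make no claim about computational efficiency.

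## 4. Extensions

### 4.1. An efficient estimator

Theorem 3.5 requires test functions that identify the parameter. We now remove this requirement and reach the optimal variance. The statistical tools are regularized weighting of infinitely many moment conditions, due to Carrasco and Florens [2], and Le Cam's one-step method [18, Section 5.7].

Let $\mathbb Q_\theta$ be the law of the signature $\mathbf Y_{0,T}$. Enumerate as $\phi_1,\phi_2,\dots$ the functions $\cos(\xi\cdot\mathbf Y_{0,T})$ and $\sin(\xi\cdot\mathbf Y_{0,T})$, with $\xi$ rational and finitely supported. By Fourier uniqueness, their integrals determine any finite signed measure. Define elements of $\ell^2$ by
$$\Xi=(2^{-j}\phi_j)_{j\ge1},\qquad\mathcal E(\theta)=\mathbb E_\theta\Xi .$$
Apply Lemma 3.4 to the first $\lceil\log_2N\rceil$ coordinates, and set the others to zero. This gives a continuous function $\mathcal E_N$, computed from finitely many terms of the expected signature of $X$, with $\sup_\theta\|\mathcal E_N-\mathcal E\|\le C/N$.

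Let $M_N$ and $\hat\Sigma$ now be the empirical mean and covariance operator of $\Xi$. The estimator is computed in three steps.

1. Minimize $\|M_N-\mathcal E_N(\theta)\|$, and round the minimizer to a nearest point $\theta_N$ of $N^{-1/2}\mathbb Z^d$.
2. Put $\hat W=(\hat\Sigma+N^{-1/5})^{-1}$. Let $\hat D$ have columns $\sqrt N\big(\mathcal E_N(\theta_N+e_i/\sqrt N)-\mathcal E_N(\theta_N)\big)$, for $i=1,\dots,d$.
3. Set $\theta_N^*=\theta_N+(\hat D^*\hat W\hat D)^{-1}\hat D^*\hat W\big(M_N-\mathcal E_N(\theta_N)\big)$.

If one of these expressions is undefined, keep the minimizer from step 1.

**Theorem 4.1.** *Let Assumptions 1 and 2 hold, and let $\theta\mapsto\mathbb Q_\theta$ be injective. Suppose that the model is differentiable in quadratic mean at the interior point $\theta_0$, with score $\dot\ell$ and nonsingular information $I$. Then*
$$\sqrt N(\theta^*_N-\theta_0)=I^{-1}\frac1{\sqrt N}\sum_{l=1}^N\dot\ell(\mathbf Y^{(l)}_{0,T})+o_P(1)\xrightarrow{\mathcal L}\mathcal N(0,I^{-1}).$$

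*Proof.* Define $S:L^2(\mathbb Q_{\theta_0})\to\ell^2$ by
$$Su=\mathbb E_{\theta_0}\big[(\Xi-\mathcal E(\theta_0))\,u\big].$$
Its kernel consists of the constants, and $SS^*$ is the covariance operator $\Sigma$ of $\Xi$.

Let $q_h$ and $q_0$ be densities of $\mathbb Q_{\theta_0+h}$ and $\mathbb Q_{\theta_0}$ with respect to a common measure. Write
$$q_h-q_0=2\sqrt{q_0}(\sqrt{q_h}-\sqrt{q_0})+(\sqrt{q_h}-\sqrt{q_0})^2.$$
Since $\Xi$ is bounded, differentiability in quadratic mean gives
$$\mathcal E(\theta_0+h)-\mathcal E(\theta_0)=S(h\cdot\dot\ell+\rho_h)+O(|h|^2),\qquad\|\rho_h\|_{L^2}=o(|h|).\tag{4.1}$$
Thus $\mathcal E$ is continuous and injective, and its derivative at $\theta_0$ is injective. Inequality (3.8), applied in $\ell^2$, shows that $\sqrt N(\theta_N-\theta_0)$ is tight.

For each $K$, boundedly many grid points lie within $K/\sqrt N$ of $\theta_0$. It therefore suffices to treat deterministic sequences $\theta_N=\theta_0+h_N/\sqrt N$ with $h_N$ bounded. By (4.1), the columns of $\hat D$ are $Su_{i,N}+O(N^{-1/2})$, where $u_{i,N}\to\dot\ell_i$ in $L^2$. Likewise,
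$$\sqrt N\big(M_N-\mathcal E_N(\theta_N)\big)=\sqrt N\big(M_N-\mathcal E(\theta_0)\big)-S(h_N\cdot\dot\ell+\tilde\rho_N)+O(N^{-1/2}),$$
with $\tilde\rho_N\to0$ in $L^2$. All these vectors are $O_P(1)$.

Put $W=(\Sigma+N^{-1/5})^{-1}$. Since $\|\hat\Sigma-\Sigma\|=O_P(N^{-1/2})$, we have $\|\hat W-W\|=O_P(N^{-1/10})$. Also $\|W\|\le N^{1/5}$. We may therefore replace $\hat W$ by $W$ and discard the $O(N^{-1/2})$ terms.

The operators
$$K_N=S^*WS=S^*S(S^*S+N^{-1/5})^{-1}$$
are contractions whose values are centred functions. By the spectral theorem, they converge strongly to the projection onto the centred functions. Hence $K_Nu_{i,N}\to\dot\ell_i$ in $L^2$.

It follows that $\hat D^*\hat W\hat D\to I$ in probability. Moreover, the $i$th component of $\sqrt N\hat D^*\hat W(M_N-\mathcal E_N(\theta_N))$ equals
$$\frac1{\sqrt N}\sum_l(K_Nu_{i,N})(\mathbf Y^{(l)}_{0,T})-(Ih_N)_i+o_P(1)=\frac1{\sqrt N}\sum_l\dot\ell_i(\mathbf Y^{(l)}_{0,T})-(Ih_N)_i+o_P(1).$$
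Substituting this in step 3 cancels $h_N$ and proves the theorem. ∎

### 4.2. Optimality of the word length

We show that Theorem 3.5(iii) is sharp, even among estimators that do not match moments. Consider the scalar equation
$$dY=(1-Y^2)\big(dX^1+Y\,dX^2+\theta\,dX^3\big),\qquad Y_0=0,\qquad\theta\in[-1,1].\tag{4.2}$$
Its solution stays in $(-1,1)$, so $\Gamma$ is bounded. In the coordinate $s=\operatorname{artanh}Y$, the equation becomes
$$ds=dX^1+\tanh(s)\,dX^2+\theta\,dX^3.$$

Fix $r\ge1$, and put
$$a=4\log(2r),\qquad G(u)=\operatorname{arsinh}(e^a\sinh u),\qquad s_*=G(1)\in[2,a+1].$$
For $u\in[0,1]$, define two piecewise linear paths by their successive increments:
$$\gamma_1(u):\ ue_1,\ ae_2;\qquad\qquad\gamma_2(u):\ -ue_1,\ ae_2,\ s_*e_1.$$
Motion along $e_2$ for a distance $a$ multiplies $\sinh s$ by $e^a$. The terminal value $\pi=s_T$ is therefore $G(u)$ for $\gamma_1(u)$ and $s_*-G(u)$ for $\gamma_2(u)$, whatever the value of $\theta$.

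Let $\mathcal K$ be this family of paths, viewed as two disjoint copies of $[0,1]$. On each copy, the signature coordinates of level at most $r$ are polynomials in $u$ of degree at most $r$. The next lemma uses the classical duality between moment matching and polynomial approximation; see [13] for its use in statistical lower bounds.

**Lemma 4.2.** *Let $\lambda$ be a signed measure of total mass zero on $[0,s_*]$. There is a signed measure $\sigma$ on $\mathcal K$ that annihilates all signature coordinates of level at most $r$ and satisfies $\pi_*\sigma=\lambda$ and $\|\sigma\|\le5\|\lambda\|$ in total variation.*

*Proof.* Let $h\in C[0,s_*]$, and let $P$ be a polynomial of degree at most $r$ on each copy of $[0,1]$. Put $\eta=\|P+h\circ\pi\|_\infty$, and let $\Omega$ be the oscillation of $h$. On each copy, the oscillation of $P$ is at most $\Omega+2\eta$. Markov's inequality for polynomials then gives $|P'|\le r^2(\Omega+2\eta)$.

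Define $u_*$ by $G(u_*)=s_*/2$. Since $2\sinh^2(s_*/2)\le\sinh s_*=e^a\sinh1$, we have
$$u_*\le\sinh u_*\le e^{-a/2}=\frac1{4r^2}.$$
As $u$ runs through $[0,u_*]$, the value of $\pi$ covers $[0,s_*/2]$ on the first copy and $[s_*/2,s_*]$ on the second. On each of these halves, the oscillation of $h$ is therefore at most $2\eta+(\Omega+2\eta)/4$. Adding the two bounds gives $\Omega\le10\eta$.

Consequently, $|\int h\,d\lambda|\le\frac12\|\lambda\|\Omega\le5\|\lambda\|\eta$. The functional $P+h\circ\pi\mapsto\int h\,d\lambda$ is thus well defined, with norm at most $5\|\lambda\|$. The Hahn–Banach and Riesz theorems provide $\sigma$. ∎

For $\beta>1$, let $\mathcal C_\beta$ be the class of drivers with $\mathbb E\exp(\nu^\beta)\le\exp(2^\beta)+3$.

**Theorem 4.3.** *For every $r\ge1$, there are drivers $X,X'\in\mathcal C_\beta$ and a number $\delta\in[\exp(-C(\log2r)^\beta),1]$ with the following properties.*

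(i) *The expected signatures of $X$ and $X'$ agree up to level $r$.*

(ii) *In (4.2), the law of $\mathbf Y_{0,T}$ under $X$ with $\theta=0$ equals its law under $X'$ with $\theta=\delta$.*

(iii) *For both drivers, the derivative of $\theta\mapsto\mathbb E_\theta Y_T$ is bounded below by a positive absolute constant.*

*Proof.* Put $\delta=\exp(-(2a+3)^\beta)$. Let $\lambda_\theta$ be the uniform law on $[\theta,1+\theta]$. Apply Lemma 4.2 to $\lambda=(\lambda_\delta-\lambda_0)/2$, which has norm $\delta$. The resulting measure $\sigma$ annihilates constants. Its positive and negative parts $\sigma_\pm$ therefore have a common mass $\varrho\le5\delta/2<1/2$.

Let $\mu_0$ be the law of the path with increments $Ue_1,e_3$, where $U$ is uniform on $[0,1]$. Under $\mu_0$, the variable $s_T$ has law $\lambda_\theta$. Let $\mu_1$ be the point mass at the constant path. Give $X$ and $X'$ the laws
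$$\tfrac12\mu_0+\sigma_++(\tfrac12-\varrho)\mu_1\qquad\text{and}\qquad\tfrac12\mu_0+\sigma_-+(\tfrac12-\varrho)\mu_1 .$$
Paths in $\mathcal K$ have $\nu\le2a+3$, and the other paths have $\nu\le2$. Both drivers therefore belong to $\mathcal C_\beta$.

Their laws differ by $\sigma$, which proves (i). The two laws of $s_T$ in (ii) differ by $(\lambda_0-\lambda_\delta)/2+\pi_*\sigma=0$. The signature of a scalar path is a function of its increment, so (ii) follows. The derivative in (iii) is $\frac12\mathbb E\cosh^{-2}(U+\theta)\ge\frac12\cosh^{-2}2$. ∎

Consider any estimator that uses the driver only through its expected signature up to level $r$. It has the same law in the two situations of (ii). In one of them, it errs by at least $\delta/2$ with probability at least $1/2$, whatever the sample size. A uniform $\sqrt N$ rate therefore forces
$$\log r_N\ge c(\log N)^{1/\beta}.$$
Conversely, by Theorem 3.5(iii) and (3.8), this order suffices uniformly over the drivers in $\mathcal C_\beta$ that satisfy the derivative bound (iii).

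## 5. Examples

### 5.1. Diffusions

Let $X_t=(t,W_t)$, where $W$ is a Brownian motion, and consider
$$dY^1=\big(1-(Y^1)^2\big)\circ dW,\qquad dY^2=\big(\theta+(Y^1)^2\big)\,dt,\qquad Y_0=0.\tag{5.1}$$
Here $Y^1=\tanh W$. We match the single word $(2)$, so $M_N$ is the average of the observed values of $Y^2_T$.

**Proposition 5.1.** *Equation (5.1), with $\theta\in\mathbb R$, satisfies the hypotheses of [16, Theorem 3.6]. Nevertheless, for every $T>0$ and every sequence $r_N\to\infty$, the estimator based on $r_N$ Picard iterations tends to $-\infty$ almost surely.*

*Proof.* The first component of the $r$th iterate is $P_r(W_t)$, where $P_0=0$ and
$$P_{r+1}(x)=\int_0^x\big(1-P_r(y)^2\big)\,dy.$$
The expectation of the second component of the next iterate is therefore
$$\theta T+I_r,\qquad I_r=\int_0^T\mathbb EP_r(W_t)^2\,dt.$$
The matching equation has the unique solution $(M_N-I_r)/T$, and its Jacobian is the constant $T$. The variable $Y^2_T$ has positive variance. The expected signature of $Y$ is finite, because $Y$ is an Itô process with bounded coefficients. Thus the hypotheses hold.

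For $r\ge1$, the polynomial $P_r$ has degree $j=2^r-1$. Its leading coefficient satisfies $|c_1|=1$ and $|c_{r+1}|=c_r^2/(2^{r+1}-1)$. Hence
$$2^{-r}\log|c_r|\ge-\sum_{i\ge2}i2^{-i}\log2\ge-\log4 .$$
Keeping only the top term of the Hermite expansion gives $\mathbb EP_r(W_t)^2\ge c_r^2\,j!\,t^j$. Therefore
$$I_r\ge\frac{j!}{j+1}\Big(\frac T{16}\Big)^{j+1}\longrightarrow\infty .$$
Since $M_N$ is bounded, the claim follows. ∎

The step that fails in [16] is taking expectations of the pathwise Picard error bound, because the interval on which that bound holds depends on the path. The proposition does not conflict with [17], where expectations are restricted to small noise.

In contrast, Theorem 3.5 applies to (5.1) on any compact parameter interval with $\theta_0$ in its interior. Indeed, $E(\theta)=\theta T+\text{const}$, the constant $\Gamma$ is bounded, and $\beta=2$ as explained below. The new estimator is asymptotically normal for every $T$, using words of length $\exp(C\sqrt{\log N})$.

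### 5.2. Fractional diffusions

Let $X_t=(t,B^H_t)$, where $B^H$ is a fractional Brownian motion with $H>1/4$, and take $p>1/H$ close to $1/H$. Cass, Litterer and Lyons [3] prove the following for Gaussian rough paths. If the Cameron–Martin space embeds in the paths of finite $q'$-variation, with $1/p+1/q'>1$, then $\nu$ has a Weibull tail of shape $2/q'$. Adjoining time changes only the constants.

It follows that $\mathbb E\exp(c\nu^\beta)<\infty$ for some $c>0$, with $\beta=2$ when $H\ge1/2$ and with any $\beta<1+2H$ when $H<1/2$. Assumption 1 therefore holds throughout this range.

For vector fields that are bounded near the solution, Theorem 3.5(iii) applies. For the value $H=11/24$ used in [16], any $\beta<23/12$ is admissible. Theorem 4.3 shows that the resulting word length is optimal over drivers with such tails. It does not exclude a shorter one for a method tailored to one particular driver.

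Unbounded vector fields are covered as well. For
$$dY=(\theta Y-Y^3)\,dt+dB^H,$$
the ordinary differential equation satisfied by $Y-B^H$ shows that $\sup_t|Y_t|\le C(1+\sup_t|B^H_t|)$. Thus $\Gamma^p\nu$ has a stretched exponential tail. Lemma 2.2 gives $\varpi(L)=C\exp(-c(\log L)^\gamma)$ for some $\gamma>0$, and (3.7) still holds with $r$ a power of $L$. For test functions satisfying the hypotheses of Theorem 3.5(ii), the estimator is asymptotically normal on every interval, with $\log r_N$ a power of $\log N$.
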